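\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}

\title[Divergent Trajectories of Cones]{Divergent Trajectories of Cones in Arithmetic Homogeneous Spaces of Higher Rank}
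\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple $\Q$-group, $\Gamma$ an arithmetic subgroup and $T$ a maximal $\R$-split torus. We determine which closed convex cones in $T$ have non-obvious divergent trajectories in $G/\Gamma$ when $\rank_\Q G=\rank_\R G$, and also when $\rank_\Q G\le2$. The earlier classification required both ranks to equal two. When the ranks agree, such trajectories exist if and only if the cone contains a non-zero sum of non-negative multiples of coroots lying outside it. The main step holds for every $G$: divergence under the cone spanned by the coroots opposite to a parabolic subgroup of maximal rational type forces that subgroup to be rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of real points of a connected semisimple $\Q$-group, let $\Gamma\subset G(\Q)$ be an arithmetic subgroup, and let $T$ be a maximal $\R$-split torus. Subsemigroups of $T$ act on $G/\Gamma$ by left translations. Their divergent trajectories have been studied since Dani \cite{D} showed that, in the space of lattices, they encode singular systems of linear forms.

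Divergence can have an algebraic cause. A lattice goes to infinity under a semigroup if, for instance, the semigroup contracts one of its vectors or the volume of one of its sublattices. Weiss \cite{W} called a divergent trajectory obvious when rational vectors in representations of $G$ explain it in this way. This leads to the question: \textbf{Which cones in $T$ have a divergent trajectory that is not obvious?}

For subgroups of $T$ the answer was conjectured in \cite{W}. After the work of Tomanov and Weiss \cite{TW} on the full torus, the conjecture was settled for almost $\Q$-simple groups in a series of papers ending with those of Tamam \cite{T2} and of Solan and Tamam \cite{ST}. For cones, dimension does not decide the matter. Extending results of \cite{W}, Tamam \cite{T1} gave a classification under the assumption $\rank_\Q G=\rank_\R G=2$, and a sufficient condition for non-obvious divergence in general. In higher rank, Datta and Tamam \cite[Theorem 1.16]{DT} showed that all divergent trajectories are obvious for one particular cone, the one on which the $\Q$-fundamental weights are positive.

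We classify all cones whenever the two ranks are equal, whatever their common value. We also do so in rational rank two, with no condition on the real rank.

\subsection{The Main Results}

Let $S\subset T$ be a maximal $\Q$-split torus, and let $\fs\subset\ft$ be the Lie algebras. Put $r=\dim\fs$. We assume $r\ge1$, since otherwise $G/\Gamma$ is compact. The Killing form makes $\ft$ a Euclidean space. We write $\pr:\ft\to\fs$ for the orthogonal projection, and use it to extend functionals on $\fs$ to $\ft$. Let $\Phi_\Q$ and $\Phi_\R$ be the root systems of $S$ and $T$, and let $\beta^\vee$ denote the coroot of a root $\beta$. Let $W$ be the Weyl group of $\Phi_\R$, and let $\bar w\in N_G(T)$ represent $w\in W$.

A \textbf{cone} is a closed convex cone $\fa\subset\ft$, or its image $A=\exp\fa$. We write $a_t=\exp t$.

\begin{defn}\label{def:obvious}
The trajectory $Ag\Gamma$ is \textbf{divergent} if the map $t\mapsto a_tg\Gamma$ is proper on $\fa$. It is \textbf{obvious} if every unbounded sequence in $\fa$ has a subsequence $(t_n)$ such that $a_{t_n}gv\to0$ for some non-zero rational vector $v$ in some $\Q$-representation of $G$. It is \textbf{degenerate} if $v$ can always be chosen so that the stabilizer of $\R v$ is parabolic.
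\end{defn}

Degenerate trajectories are obvious, and obvious ones are divergent \cite{W}. The closed cones of \cite{W,T1} are exponentials of polyhedra. A non-empty polyhedron lies at bounded Hausdorff distance from its recession cone, and the three notions above are the same for both. So our results apply to those semigroups as well.

For a cone $\fb\subset\fs$, let $\fb^\dagger$ be the convex cone spanned by the coroots that it does not contain:
\[
\fb^\dagger=\sum_{\beta\in\Phi_\Q,\ \beta^\vee\notin\fb}\R_{\ge0}\,\beta^\vee .
\]

\begin{defn}
A cone $\fa\subset\ft$ is \textbf{flexible} if there is $w\in W$ such that $w\fa\cap\ker\pr=\{0\}$ and the cone $\fb=\pr(w\fa)$ satisfies $\fb\cap\fb^\dagger\ne\{0\}$.
\end{defn}

When $S=T$, this just says that $\fa\cap\fa^\dagger\neq\{0\}$. Our main result is the following.

\begin{thm}\label{thm:class}
Assume that $\rank_\Q G=\rank_\R G$, or that $\rank_\Q G\le2$. For a cone $A=\exp\fa$ the following are equivalent.
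\begin{enumerate}
\item Every divergent trajectory of $A$ is degenerate.
\item Every divergent trajectory of $A$ is obvious.
\item The cone $\fa$ is not flexible.
\end{enumerate}
\end{thm}

Two ingredients of the proof need no assumption on the ranks. Fix simple $\Q$-roots $\alpha_1,\dots,\alpha_r$, and let $P_1,\dots,P_r$ be the corresponding standard maximal $\Q$-parabolic subgroups. Let $\chi_j\in\ft^*$ be the trace of $\ft$ on the nilradical of $\operatorname{Lie}P_j$. It is a positive multiple of the $j$-th $\Q$-fundamental weight. We call $\nu=w\chi_j$, for $w\in W$, an \textbf{extreme weight}, and put
\[
P_\nu=\bar wP_j\bar w^{-1},\qquad
\fa_\nu=\sum_{\beta\in\Phi_\R,\ \nu(\beta^\vee)<0}\R_{\ge0}\,\beta^\vee,\qquad A_\nu=\exp\fa_\nu .
\]
The cones $\fa_\nu$ are closures of expanding cones in the sense of Shi \cite{Sh}. If both ranks equal two and $\Phi_\Q$ is irreducible, they are exactly the cones $\fa^+$ of \cite[Theorem 1.6]{T1}.

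\begin{thm}\label{thm:rigid}
Let $\nu$ be an extreme weight and let $g\in G$. The trajectory $A_\nu g\Gamma$ is divergent if and only if $g^{-1}P_\nu g$ is defined over $\Q$.
\end{thm}

\begin{thm}\label{thm:exist}
Every flexible cone has a non-obvious divergent trajectory.
\end{thm}

Theorem \ref{thm:exist} contains \cite[Theorem 1.7]{T1}. Indeed, if $\fa\neq\{0\}$ and $\chi_1,\chi_2$ are positive on $\fa\setminus\{0\}$, then $\fb=\pr(\fa)$ contains no $\pm\alpha_j^\vee$, so $\fb^\dagger=\fs$. When the ranks agree and the cone is not flexible, we can list all the divergent trajectories.

\begin{cor}\label{cor:list}
Assume that $\rank_\Q G=\rank_\R G$ and $\fa\cap\fa^\dagger=\{0\}$. Then $Ag\Gamma$ is divergent if and only if $g^{-1}P_\nu g$ is defined over $\Q$ for every extreme weight $\nu$ with $\fa_\nu\subset\fa$. In that case it is degenerate.
\end{cor}

\begin{example}
Let $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$, so that the coroots are the vectors $e_i-e_j$. By Theorem \ref{thm:rigid}, a lattice diverges under the cone
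\[
\{t\in\ft:\ t_1,\dots,t_k\le0\le t_{k+1},\dots,t_n\}
\]
if and only if it meets $\R^k\times\{0\}$ in a subgroup of rank $k$.

In \cite[Theorem 1.6]{T1} the conclusion passes to every larger cone. This fails in rank three. For $n=4$ the cone $\fa=\{t_1,t_2,t_3\ge0\}$ is not flexible, because $t_4\ge0$ on $\fa^\dagger$. The larger cone $\fa+\R_{\ge0}(1,1,-2,0)$ is flexible, because it contains the sum of $e_1-e_3$ and $e_2-e_3$ but neither summand.
\end{example}

\begin{rem}\label{rem:two}
Let $r=2$, with arbitrary real rank. We show in \S\ref{sec:class} that a non-zero cone $\fa$ is flexible if and only if, for some $u\in W$, the product $(u\chi_1)(u\chi_2)$ is positive on $\fa\setminus\{0\}$.
\end{rem}

\begin{rem}
One case remains open. When $\rank_\R G>\rank_\Q G\ge3$, Theorems \ref{thm:rigid} and \ref{thm:exist} hold, but we do not know whether every non-flexible cone has only obvious divergent trajectories. For subspaces of dimension $r$ this is the main theorem of \cite{ST}.
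\end{rem}

\subsection{Structure}

Notation is fixed in \S\ref{sec:prelim}. In \S\ref{sec:weights} we study the coordinates of highest weight vectors. The main result there, Proposition \ref{prop:jump}, crosses an arbitrarily long cusp excursion in one step at a bounded cost. The facts we need from reduction theory are collected in \S\ref{sec:compact}.

Theorem \ref{thm:rigid} is proved in \S\ref{sec:rigid}. As in the argument of Margulis and Tomanov--Weiss for the full torus \cite{TW}, we push a point out of the cusp by expanding its short vectors. Inside a cone, some of these vectors can only be kept at constant length, and the bounded errors of successive steps could add up. We avoid this by an induction over the rational parabolic subgroups.

Theorem \ref{thm:exist} is proved in \S\ref{sec:exist} by Khintchine's method, which was brought to this setting in \cite{D,W,T2}. We run it along the root groups whose coroots lie outside the cone. The proof of Theorem \ref{thm:class} is completed in \S\ref{sec:class}. In rational rank two it uses a separation argument, in the spirit of \cite{CM,T1}.

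\section{Preliminary Results}\label{sec:prelim}

Constants implied by $O(\cdot)$ depend only on $G$, $\Gamma$ and the choices made in \S\S\ref{sec:prelim}--\ref{sec:weights}. Any further dependence is shown by a subscript. We put $I=\{1,\dots,r\}$.

\subsection{The Fundamental Weights}

Let $P_0=\bigcap_jP_j$ be the standard minimal $\Q$-parabolic subgroup, and let $U_0$ be its unipotent radical. Fix a compact set $K$ with $G=KP_0$. Order $\Phi_\R$ so that the roots of $U_0$ are positive, and let $N^\pm$ be the unipotent groups of the positive and the negative real roots.

Let $\fu_j$ be the nilradical of $\operatorname{Lie}P_j$, and let $v_j$ be a rational generator of its top exterior power. Let $V_j$ be the span of the $G$-orbit of $v_j$ in $\bigwedge^{\dim\fu_j}\fg$, where $\fg=\operatorname{Lie}G$. This is a $\Q$-representation with highest weight $\chi_j$. The following facts are standard; see \cite[\S12]{BT} and \cite[\S\S8, 14]{B1}.

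\begin{itemize}
\item[(W1)] The stabilizer of $\R v_j$ is $P_j$. The $S$-weight space of $\chi_j$ is $\R v_j$. Every other $S$-weight of $V_j$ has the form $\chi_j-\sum_kn_k\alpha_k$, with all $n_k\ge0$ and $n_j\ge1$.
\item[(W2)] We have $\chi_j=\chi_j\circ\pr$. The number $\chi_j(\alpha_k^\vee)$ is positive if $k=j$ and zero otherwise. For $\beta\in\Phi_\R$ the number $\chi_j(\beta^\vee)$ is an integer, and it is positive precisely when $\beta$ is a root of $\fu_j$.
\item[(W3)] Let $M\subset Z_G(S)$ be the subgroup on which all $\Q$-characters of $Z_G(S)$ have absolute value one. Then $\exp(\ker\pr)\subset M$ and $P_0=\exp(\fs)MU_0$. Every arithmetic subgroup of $G$ meets $M$ and $MU_0$ in cocompact lattices.
\end{itemize}

For $\nu=w\chi_j$, the $T$-weight space of $\nu$ in $V_j$ is the line spanned by $v_\nu=\bar wv_j$. We give $V_j$ a Euclidean norm for which the $T$-weight spaces are orthogonal, and write $\varphi_\nu$ for the projection onto $\R v_\nu$.

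\subsection{The Cone of a Fundamental Weight}\label{sub:star}

Fix $i\in I$. Put $\xi=\chi_i$, let $\zeta\in\ft$ be the vector dual to $\xi$, and set
\[
\Theta=\{\beta\in\Phi_\R:\xi(\beta^\vee)<0\},\qquad
\Sigma=\{\lambda\in\ft^*:\lambda\le0\text{ on }\fa_\xi\}.
\]

\begin{lem}\label{lem:star}
\begin{enumerate}
\item We have $\Sigma\cap W\xi=\{\xi\}$, and $w\zeta-\zeta\in\fa_\xi$ for all $w\in W$.
\item Let $J\subset I\setminus\{i\}$. If $u\in W$ satisfies $u\chi_j\in\Sigma$ for all $j\in J$, then the set
\[
\Theta_u=\{\beta\in\Theta:u\chi_j(\beta^\vee)=0\text{ for all }j\in J\}
\]
is non-empty, and its cardinality does not depend on $u$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer $W_\xi$ of $\xi$ preserves $\Theta$ and $\Sigma$. It is the Weyl group of the roots orthogonal to $\xi$. Any $\lambda\in\Sigma$ can be moved by $W_\xi$ so that it is non-negative on the positive coroots orthogonal to $\xi$. Since it stays in $\Sigma$, it is then dominant. Thus
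\begin{equation}\label{eq:star}
\text{every element of $\Sigma$ is $W_\xi$-conjugate to a dominant functional.}
\end{equation}

The first claim of (1) follows. If $\lambda$ is dominant and $w_1\in W_\xi$, then
\[
w_1\lambda(w\zeta)\le\lambda(\zeta)=w_1\lambda(\zeta).
\]
So every element of $\Sigma$ is non-positive on $w\zeta-\zeta$, and the second claim follows by duality.

For (2), put $\lambda=\sum_{j\in J}\chi_j$. By \eqref{eq:star}, $u\lambda=w_1\lambda$ for some $w_1\in W_\xi$. The stabilizer of $\lambda$ fixes each $\chi_j$ with $j\in J$, so $u\chi_j=w_1\chi_j$. Hence $\Theta_u=w_1\Theta_e$. Finally, $\Theta_e$ contains every real root that restricts to $-\alpha_i$.
\end{proof}

\section{Highest Weight Representations}\label{sec:weights}

A \textbf{vertex of type $j$} is a subgroup $Q=qP_jq^{-1}$ with $q\in G(\Q)$. Every $\Q$-parabolic subgroup that is conjugate to $P_j$ in $G$ has this form \cite[\S4]{BT}. A \textbf{chamber} is a tuple $c=(c_1,\dots,c_r)$ with $c_j=qP_jq^{-1}$ for a single $q\in G(\Q)$. Its \textbf{$J$-face} is $(c_j)_{j\in J}$.

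Fix $\Gamma$-invariant lattices $V_j(\Z)\subset V_j(\Q)$. Let $v_Q$ be a primitive vector of $V_j(\Z)$ on the line $\R qv_j$. For $y\in G$ and $\nu\in W\chi_j$ put
\[
F_Q(y)=\log\norm{yv_Q},\quad
F_Q^\nu(y)=\log\norm{\varphi_\nu(yv_Q)},\quad
d_Q^\nu(y)=F_Q(y)-F^\nu_Q(y)\in[0,\infty].
\]
For a chamber $c$, define $h_c(y)\in\fs$ by the equations
\[
\chi_j(h_c(y))=F_{c_j}(y),\qquad j\in I.
\]
When $g\in G$ is fixed, we write $F_Q(t)$ for $F_Q(a_tg)$, and likewise for other functions on $G$. We will often use
\begin{equation}\label{eq:basic}
F^\nu_Q(t+s)=F^\nu_Q(t)+\nu(s),\qquad |F_Q(t+s)-F_Q(t)|=O(\norm s).
\end{equation}

\begin{lem}\label{lem:deg}
Suppose that for every $t\in\fa\setminus\{0\}$ there is a vertex $Q$ for which $F_Q(xt)$, $x\ge0$, is not bounded below. Then $Ag\Gamma$ is degenerate.
\end{lem}

\begin{proof}
Every $T$-weight occurring in $gv_Q$ is negative at $t$, and hence near $t$. So $a_{t_n}gv_Q\to0$ whenever $t_n\to\infty$ and the directions of $t_n$ tend to that of $t$.
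\end{proof}

The first part of the next lemma is \cite[Corollary 2.2]{ST}, which strengthens \cite[Theorem 3.1]{T1}.

\begin{lem}\label{lem:ext}
Let $y\in G$ and let $c$ be a chamber.
\begin{enumerate}
\item There is $u\in W$ with $d^{u\chi_l}_{c_l}(y)=O(1)$ for all $l\in I$.
\item If $\nu\in W\chi_k$ and $d^\nu_{c_k}(y)\le C$, then there is $u\in W$ with $u\chi_k=\nu$ and $d^{u\chi_l}_{c_l}(y)=O_C(1)$ for all $l\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ define $c$. The numbers $d^{u\chi_l}_{c_l}(y)$ are continuous $[0,\infty]$-valued functions of the point $yqP_0$ of the compact space $G/P_0$. The hypothesis of (2) defines a closed subset of this space. It therefore suffices to find, at each point, an admissible $u$ for which all these numbers are finite.

By the Bruhat decomposition, $yq\in N^-\bar uP_0$ for some $u$. Then $yqv_l$ is a non-zero multiple of $v_{u\chi_l}$ plus vectors of lower weight. This proves (1). If moreover $\varphi_{\chi_k}(yqv_k)\ne0$, then $\chi_k\le u\chi_k$, and so $u\chi_k=\chi_k$. This settles the case $\nu=\chi_k$ of (2). For $\nu=w\chi_k$, apply the same argument to $\bar w^{-1}y$.
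\end{proof}

We keep the notation of \S\ref{sub:star}. In the next proposition the vector $s$ may be arbitrarily long, but the error is uniform.

\begin{prop}\label{prop:jump}
Let $y\in G$, and let $c$ be a chamber with $yc_iy^{-1}\ne P_i$. Then there are $s\in\fa_\xi$ and $\nu\in W\xi\setminus\{\xi\}$ such that
\[
\norm{h_c(a_sy)-h_c(y)}=O(1),\qquad d^\nu_{c_i}(a_sy)=O(1).
\]
\end{prop}

\begin{proof}
Write $P=P_i=LU$, where $L$ is the centralizer of $\zeta$ and $U$ is the unipotent radical. Let $U^-$ be the opposite unipotent group. Choose a Euclidean norm on its Lie algebra for which the root spaces are orthogonal, and put
\[
\mathcal B_R=\{u\in U^-:\norm{\log u}<R\}.
\]
Conjugation by $a_{\ell\zeta}$, $\ell\ge0$, maps $\mathcal B_R$ into itself.

The Bruhat cell $N^+\bar wP$ lies in the open set $\bar wU^-P$, and it equals $P$ when $w\xi=\xi$. So the sets $\bar wU^-P$ with $w\xi\ne\xi$ cover $G\setminus P$. By compactness of $G/P$, there is a fixed $R$ such that
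\begin{equation}\label{eq:cover}
G\setminus\mathcal B_1P\subset\bigcup_{w\xi\neq\xi}\bar w\mathcal B_RP .
\end{equation}

Let $q$ define $c$, and write $yq\in kP_0$ with $k\in K$. By assumption $k\notin P$. We claim that there are $s\in\fa_\xi$ and $w\in W$ with $w\xi\ne\xi$ such that
\begin{equation}\label{eq:jump}
a_sk\in\bar w\,\mathcal B_R\,\mathcal E\,U,
\end{equation}
where $\mathcal E\subset P$ is a fixed compact set.

If $k\notin\mathcal B_1P$, take $s=0$ and use \eqref{eq:cover}. Otherwise $k=up$, with $e\ne u\in\mathcal B_1$ and with $p$ in a fixed compact subset of $P$. Choose $\ell>0$ such that $z=a_{\ell\zeta}$ and $u_0=z^{-1}uz$ satisfy $\norm{\log u_0}=1$. Then $u_0\notin\mathcal B_1P$. By \eqref{eq:cover} we have $u_0=\bar wu'p'$, with $w\xi\neq\xi$, with $u'\in\mathcal B_R$, and with $p'$ in a fixed compact subset of $P$.

Put $s=\ell(w\zeta-\zeta)$, which lies in $\fa_\xi$ by Lemma \ref{lem:star}. Since $a_sz=\bar wz\bar w^{-1}$, we get
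\[
a_sk=a_sz\,u_0\,z^{-1}p=\bar w\,(zu'z^{-1})\,(zp'z^{-1})\,p .
\]
Here $zu'z^{-1}\in\mathcal B_R$. Also $zp'z^{-1}\in p'U$, because $z$ centralizes $L$. This proves \eqref{eq:jump}.

The group $U$ fixes every $v_l$. By \eqref{eq:jump}, the norms of $a_skv_l$ and of $\varphi_{w\xi}(a_skv_i)$ are therefore bounded above and away from zero. The same holds for the norm of $kv_l$. As $yv_{c_l}$ is a multiple of $kv_l$, the proposition follows with $\nu=w\xi$.
\end{proof}

\section{Compactness Criterion}\label{sec:compact}

Let $J\subset I$. A chamber $c$ is \textbf{$(J,C)$-reduced at $y$} if
\[
\alpha_k(h_c(y))\le C\qquad\text{for all }k\notin J.
\]

\begin{prop}\label{prop:red}
There is $C_0>0$ such that the following hold for all $y\in G$ and $J\subset I$.
\begin{enumerate}
\item Every $J$-face belongs to a chamber that is $(J,C_0)$-reduced at $y$.
\item Let $c$ be $(J,C)$-reduced at $y$, and let $\tilde c$ be a chamber with the same $J$-face. Then $F_{\tilde c_k}(y)\ge F_{c_k}(y)-O_C(1)$ for every $k$. If $\tilde c_k\ne c_k$, then moreover
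\[
F_{\tilde c_k}(y)\ge F_{c_k}(y)-\alpha_k(h_c(y))-O_C(1).
\]
\item If $\norm{h_c(y)}\le C$ for some chamber $c$, then $y\Gamma$ lies in a compact set that depends only on $C$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\Gamma\backslash G(\Q)/P_0(\Q)$ is finite \cite[\S15]{B1}, and $F_{\gamma Q\gamma^{-1}}(y)=F_Q(y\gamma)$ for $\gamma\in\Gamma$. So we may assume that the given face or chamber is defined by an element $q$ of a fixed finite set. Put $\Gamma'=q^{-1}\Gamma q$. Let $P_J=\bigcap_{j\in J}P_j$, with $P_\emptyset=G$, and let $L_J$ be its standard Levi factor.

(1) Write $yq=k\,x\,n$, with $k\in K$, $x\in L_J$, and $n$ in the unipotent radical of $P_J$. By the theorem on Siegel sets for $L_J$ \cite[Theorem 13.1]{B1}, there are $\gamma\in\Gamma'\cap L_J$ and $q_1$ in a fixed finite subset of $L_J(\Q)$ such that
\[
x\gamma q_1=k'a_hp .
\]
Here $k'\in L_J$ and $p\in MU_0$ are bounded, and $h\in\fs$ satisfies $\alpha_l(h)\le O(1)$ for $l\notin J$. The chamber $c$ defined by $q\gamma q_1$ has the given $J$-face, and $h_c(y)=h+O(1)$.

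(2) and (3). By (W3) we can write $yq=k\,a_h\,p\,\gamma$, with $k\in K$, with $p$ in a fixed compact subset of $MU_0$, and with $\gamma\in\Gamma'\cap MU_0$. Then $h=h_c(y)+O(1)$, and (3) follows.

For (2) we may assume $k\notin J$. The vector $v=\gamma q^{-1}v_{\tilde c_k}$ lies in the lattice $q^{-1}V_k(\Z)$. It also lies in the span of $P_Jv_k$. That span is contained in the $P_J$-invariant sum $V'$ of the $S$-weight spaces whose weights have the form $\chi_k-\sum_{l\notin J}n_l\alpha_l$.

On $V'$, the elements $p^{\pm1}$ shift weights only by non-negative combinations of the $\alpha_l$ with $l\notin J$. Hence $a_hp^{\pm1}a_{-h}$ have norm $O_C(1)$ on $V'$. The $S$-weight projections are rational, so the non-zero components of $v$ are bounded away from zero. Therefore
\[
F_{\tilde c_k}(y)\ge\log\norm{a_hv}-O_C(1)\ge\mu(h)-O_C(1)
\]
for every $S$-weight $\mu$ occurring in $v$. We always have $\mu(h)\ge\chi_k(h)-O_C(1)$. If $\tilde c_k\neq c_k$, then $v\notin\R v_k$. By (W1) we can then choose $\mu$ with $n_k\ge1$, and $\mu(h)\ge\chi_k(h)-\alpha_k(h)-O_C(1)$.
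\end{proof}

We enlarge $C_0$ so that it also serves as the constant in Lemma \ref{lem:ext}(1). Define the \textbf{depth} of $y$ by
\[
D(y)=-\inf_QF_Q(y),
\]
where $Q$ runs over all vertices. By discreteness of the lattices, $D$ is finite. It is continuous and right $\Gamma$-invariant. Given $\epsilon,D_0>0$, let $O_Q$ be the set of $y\in G$ such that
\begin{equation}\label{eq:OQ}
D(y)>D_0,\qquad F_Q(y)<-\epsilon D(y),\qquad \inf_{Q'}F_{Q'}(y)-F_Q(y)>\epsilon D(y),
\end{equation}
where $Q'$ runs over the other vertices of the type of $Q$. The sets $O_Q$ are open, and those of a given type are disjoint.

\begin{cor}\label{cor:depth}
A subset of $G/\Gamma$ is relatively compact if and only if $D$ is bounded above on it. For suitable $\epsilon$ and $D_0$ the sets $O_Q$ cover $\{D>D_0\}$, and all vertices $Q$ with $O_Q$ containing a given point belong to one chamber.
\end{cor}

\begin{proof}
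Let $c$ be $(\emptyset,C_0)$-reduced at $y$, and put $h=h_c(y)$. Let $m=-\alpha_j(h)$ be the largest of the numbers $-\alpha_k(h)$. Then $m\ge-C_0$ and $\norm h=O(1+|m|)$.

The weight $\chi_j$ is a non-negative combination of simple roots, with a positive coefficient at $\alpha_j$. Together with Proposition \ref{prop:red}(2), this gives a fixed $b>0$ such that
\[
bm-O(1)\le-F_{c_j}(y)\le D(y)\le O(1+|m|).
\]
The first claim now follows from Proposition \ref{prop:red}(3) and the continuity of $D$.

By Proposition \ref{prop:red}(2), any other vertex $Q'$ of type $j$ satisfies $F_{Q'}(y)\ge F_{c_j}(y)+m-O(1)$. So if $\epsilon$ is small and $D_0$ is large, then $D(y)>D_0$ implies $y\in O_{c_j}$. Finally, a vertex $Q\ne c_k$ of type $k$ satisfies $F_{c_k}(y)-F_Q(y)\le O(1)$. If $D_0$ is large, this excludes $y\in O_Q$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

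If $g^{-1}P_\nu g$ is defined over $\Q$, then it is a vertex $Q$, and $gv_Q\in\R v_\nu$. Since $\nu$ is negative on $\fa_\nu\setminus\{0\}$, the trajectory diverges.

For the converse we may conjugate by $\bar w$ and assume $\nu=\xi=\chi_i$. We write $\fa=\fa_\xi$ and use the notation of \S\ref{sub:star}. Throughout this section we assume, towards a contradiction, that $Ag\Gamma$ diverges and that $g^{-1}P_ig$ is not defined over $\Q$.

\begin{prop}\label{prop:induction}
For every $J\subset I$ and $C\ge0$ there is $C'$ with the following property. Let $t_0\in\ft$, and let $c^0$ be a chamber with $|\alpha_l(h_{c^0}(t_0))|\le C$ for all $l\notin J$. Then there are $t'\in t_0+\fa$, a chamber $c'$ with the same $J$-face as $c^0$, an index $k\in J$, and $\nu\in W\chi_k\setminus\Sigma$, such that
\[
\norm{h_{c'}(t')-h_{c^0}(t_0)}\le C',\qquad d^\nu_{c'_k}(t')\le C'.
\]
\end{prop}

For $J=\emptyset$ the hypothesis can be satisfied, but there is no index $k\in J$. So the proposition gives the desired contradiction.

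\begin{proof}
Suppose first that $i\in J$. Since $T\subset P_i$, no vertex is conjugated to $P_i$ by $a_{t_0}g$. The assertion then follows from Proposition \ref{prop:jump} and Lemma \ref{lem:star}(1), with $c'=c^0$ and $k=i$. In particular it holds for $J=I$.

We continue by descending induction. Let $i\notin J$, and assume the proposition for all $J'\supsetneq J$.

\medskip
\noindent\emph{Step 1: the relative depth and the constants.}
Put $Q_j=c^0_j$ for $j\in J$, and let $\mathcal C$ be the set of chambers with this $J$-face. Decompose
\[
\rho=\sum_{l\in I}\chi_l=\rho_J+\sum_{j\in J}b_j\chi_j,\qquad\text{where }\rho_J=\sum_{l\notin J}b_l\alpha_l .
\]
The functional $\rho_J$ is positive on $\alpha_l^\vee$ for $l\notin J$, so $b_l>0$ for these $l$. Define
\[
\Lambda(t)=\sup_{c\in\mathcal C}\bigl(-\rho_J(h_c(t))\bigr).
\]
The number $(\rho-\rho_J)(h_c(t))$ is the same for all $c\in\mathcal C$. Hence Proposition \ref{prop:red}(2) gives
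\begin{equation}\label{eq:Lambda}
\Lambda(t)=-\rho_J(h_c(t))+O_B(1)\quad\text{if $c\in\mathcal C$ is $(J,B)$-reduced at $t$.}
\end{equation}
By \eqref{eq:basic}, $\Lambda$ is Lipschitz with constant $O(1)$.

Put $B_0=C_0$. Given $B_m$, let $\kappa_m\ge B_m$ be a value of $C'$ that works for $C=B_m$ and all $J'\supsetneq J$. We write $O_m(1)$ for a quantity bounded in terms of $\kappa_m$. We choose constants in the order
\[
B_0\le\kappa_0\ll\ell_0\ll B_1\le\kappa_1\ll\ell_1\ll\dots\ll B_r\ll\tau\ll R\ll C',
\]
where $\ll$ means that the constant on the right is sufficiently large in terms of all the earlier ones. We also take $R$ large in terms of $C$. None of these choices depends on $t_0$ or $c^0$.

Call $t\in t_0+\fa$ \emph{controlled} if
\[
\Lambda(t)\le2R\qquad\text{and}\qquad|F_{Q_j}(t)-F_{Q_j}(t_0)|\le R\quad(j\in J).
\]
The functionals $\chi_j$, $j\in J$, and $\alpha_l$, $l\notin J$, form a basis of $\fs^*$. So a chamber $c\in\mathcal C$ that is $(J,C_0)$-reduced at a controlled point $t$ satisfies
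\begin{equation}\label{eq:controlled}
\norm{h_c(t)-h_{c^0}(t_0)}=O(R).
\end{equation}
Suppose that the conclusion of the proposition fails for $t_0$ and $c^0$. Then \eqref{eq:controlled} implies:
\begin{equation}\label{eq:noexit}
\text{if $t$ is controlled, $j\in J$ and $d^\lambda_{Q_j}(t)\le R$, then $\lambda\in\Sigma$.}
\end{equation}

\medskip
\noindent\emph{Step 2: an extremal point on a face of the cone.}
By \eqref{eq:Lambda} we have $\Lambda(t_0)=O_C(1)$, so $t_0$ is controlled. Choose $w\in W$ with $d^{w\chi_j}_{Q_j}(t_0)\le C_0$ for $j\in J$. By \eqref{eq:noexit}, these weights $w\chi_j$ lie in $\Sigma$. Let $\Theta_w$ be the non-empty set of Lemma \ref{lem:star}(2), and put
\[
\ff=\sum_{\beta\in\Theta_w}\R_{\ge0}\,\beta^\vee,\qquad s_0=\sum_{\beta\in\Theta_w}\beta^\vee .
\]
We claim that
\begin{equation}\label{eq:nodrift}
|F_{Q_j}(t)-F_{Q_j}(t_0)|\le C_0\quad\text{for all controlled $t\in t_0+\ff$ and $j\in J$.}
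\end{equation}
Since $w\chi_j$ vanishes on $\ff$, we have
\[
F_{Q_j}(t)\ge F^{w\chi_j}_{Q_j}(t)=F^{w\chi_j}_{Q_j}(t_0)\ge F_{Q_j}(t_0)-C_0 .
\]
For the other inequality, choose $\lambda$ with $d^\lambda_{Q_j}(t)\le C_0$. Then $\lambda\in\Sigma$ by \eqref{eq:noexit}, and so
\[
F_{Q_j}(t)\le F^\lambda_{Q_j}(t)+C_0\le F^\lambda_{Q_j}(t_0)+C_0\le F_{Q_j}(t_0)+C_0 .
\]

Let $E$ be the set of controlled points $t\in t_0+\tau s_0+\ff$ with $\Lambda(t)\le R$. It is closed, and it contains $t_0+\tau s_0$ because $\tau\ll R$. By \eqref{eq:controlled} and Proposition \ref{prop:red}(3), the points $a_tg\Gamma$ with $t\in E$ lie in a compact set. Since $Ag\Gamma$ diverges, $E$ is compact.

Fix $t\in E$ at which $\xi$ is minimal. As $\xi$ is negative on $\ff\setminus\{0\}$,
\begin{equation}\label{eq:extremal}
E\cap(t+\ff)=\{t\}.
\end{equation}
If $\Lambda(t)\le R/2$, then $t+s_0\in E$ by \eqref{eq:nodrift} and the Lipschitz bounds. Hence $\Lambda(t)>R/2$.

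\medskip
\noindent\emph{Step 3: use of the induction hypothesis.}
Let $c\in\mathcal C$ be $(J,C_0)$-reduced at $t$, and put $h=h_c(t)$. By \eqref{eq:Lambda}, one of the numbers $-\alpha_l(h)$, $l\notin J$, is at least $B_r$. There are at most $r-1$ others. So for some $0\le m<r$ the interval $(B_m,B_{m+1})$ contains none of them. Put
\[
J'=J\cup\{l\notin J:-\alpha_l(h)\ge B_{m+1}\}.
\]
Then $J'\supsetneq J$, and $|\alpha_l(h)|\le B_m$ for $l\notin J'$. The induction hypothesis gives $t'\in t+\fa$, $c'\in\mathcal C$, $k\in J'$ and $\nu\in W\chi_k\setminus\Sigma$ with
\begin{equation}\label{eq:output}
\norm{h_{c'}(t')-h}\le\kappa_m,\qquad d^\nu_{c'_k}(t')\le\kappa_m .
\end{equation}
In particular $c'$ is $(J,O_m(1))$-reduced at $t'$. By \eqref{eq:Lambda} and \eqref{eq:nodrift},
\begin{equation}\label{eq:near}
\Lambda(t')=\Lambda(t)+O_m(1),\qquad F_{Q_j}(t')=F_{Q_j}(t_0)+O_m(1)\quad(j\in J).
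\end{equation}
Thus every point of $t_0+\fa$ within distance $B_r$ of $t'$ is controlled. Since $\nu\notin\Sigma$, \eqref{eq:noexit} shows that $k\notin J$. Consequently
\begin{equation}\label{eq:deep}
-\alpha_k(h_{c'}(t'))\ge B_{m+1}-O_m(1).
\end{equation}

For each $\tilde c\in\mathcal C$ with $\tilde c_k=c'_k$, Lemma \ref{lem:ext}(2) provides $u(\tilde c)\in W$ such that
\begin{equation}\label{eq:u}
u(\tilde c)\chi_k=\nu,\qquad d^{u(\tilde c)\chi_l}_{\tilde c_l}(t')=O_m(1)\quad(l\in I).
\end{equation}

\medskip
\noindent\emph{Step 4: return to the face.}
Put $u=u(c')$, and let $j\in J$. By \eqref{eq:noexit} we have $u\chi_j\in\Sigma$. By \eqref{eq:near} and \eqref{eq:u},
\[
u\chi_j(t'-t_0)=F^{u\chi_j}_{Q_j}(t')-F^{u\chi_j}_{Q_j}(t_0)\ge F_{Q_j}(t')-F_{Q_j}(t_0)-O_m(1)\ge-O_m(1).
\]
The vector $t'-t_0$ is the sum of $\tau s_0$, of $t-t_0-\tau s_0$ and of $t'-t$. All three lie in $\fa$, where $u\chi_j\le0$. So $u\chi_j$ is at least $-O_m(1)$ on each of them.

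The number $u\chi_j(s_0)$ is an integer and $\tau$ is large, so $u\chi_j(s_0)=0$ for all $j\in J$. This means that $\Theta_w\subset\Theta_u$. By Lemma \ref{lem:star}(2), $\Theta_u=\Theta_w$.

Write $t'-t=\sum_{\beta\in\Theta}x_\beta\beta^\vee$ with $x_\beta\ge0$. If $\beta\notin\Theta_u$, then $u\chi_j(\beta^\vee)\le-1$ for some $j\in J$, and hence $x_\beta=O_m(1)$. Deleting these terms, we obtain a point
\[
t''\in t+\ff\qquad\text{with}\qquad\norm{t''-t'}=O_m(1).
\]

\medskip
\noindent\emph{Step 5: decreasing the relative depth.}
Since $\nu\notin\Sigma$, there is $\beta\in\Theta$ with $\nu(\beta^\vee)\ge1$. For $\tilde c$ as in \eqref{eq:u}, the root $u(\tilde c)^{-1}\beta$ is then positive by (W2). Therefore
\begin{equation}\label{eq:beta}
u(\tilde c)\chi_l(\beta^\vee)\ge0\qquad(l\in I).
\end{equation}
Take $\tilde c=c'$ and $l=j\in J$. As $u\chi_j\in\Sigma$, we get $u\chi_j(\beta^\vee)=0$. Thus $\beta\in\Theta_u=\Theta_w$. Put
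\[
t^*=t''+\ell_m\beta^\vee\in(t+\ff)\setminus\{t\}.
\]
This point is within distance $B_r$ of $t'$, so it is controlled. We claim that
\begin{equation}\label{eq:gain}
\rho(h_{\tilde c}(t^*))\ge\rho(h)+\ell_m-O_m(1)\qquad\text{for all }\tilde c\in\mathcal C .
\end{equation}

Suppose that $\tilde c_k=c'_k$. By \eqref{eq:basic}, \eqref{eq:u} and \eqref{eq:beta},
\[
\rho(h_{\tilde c}(t^*))\ge\sum_{l\in I}F^{u(\tilde c)\chi_l}_{\tilde c_l}(t^*)\ge\rho(h_{\tilde c}(t'))+\ell_m\nu(\beta^\vee)-O_m(1).
\]
Proposition \ref{prop:red}(2), applied to $c'$ at $t'$, and \eqref{eq:output} give $\rho(h_{\tilde c}(t'))\ge\rho(h)-O_m(1)$. This proves \eqref{eq:gain} for such $\tilde c$.

Suppose that $\tilde c_k\ne c'_k$. Now Proposition \ref{prop:red}(2), \eqref{eq:output} and \eqref{eq:deep} give
\[
\rho(h_{\tilde c}(t'))\ge\rho(h)+B_{m+1}-O_m(1).
\]
Moving from $t'$ to $t^*$ changes the left side by $O(\ell_m)+O_m(1)$. Since $\ell_m\ll B_{m+1}$, we obtain \eqref{eq:gain} again.

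By \eqref{eq:nodrift} we have $F_{Q_j}(t^*)=F_{Q_j}(t)+O(1)$ for $j\in J$. So \eqref{eq:gain} also holds with $\rho_J$ in place of $\rho$. It follows that
\[
\Lambda(t^*)\le-\rho_J(h)-\ell_m+O_m(1)\le\Lambda(t)\le R .
\]
Hence $t^*\in E$, which contradicts \eqref{eq:extremal}.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

After conjugating by $\bar w$, we may assume that $\fa\cap\ker\pr=\{0\}$, and that $\fb=\pr(\fa)$ meets $\fb^\dagger$ in a non-zero vector $\pr(t_0)$ with $t_0\in\fa$. Let
\[
\Psi=\{\beta\in\Phi_\Q:\beta^\vee\notin\fb\}.
\]
For $\beta\in\Psi$, let $\mathbf U_\beta$ be the unipotent $\Q$-group with Lie algebra $\fg_\beta+\fg_{2\beta}$. These groups generate a connected $\Q$-group $\mathbf H$, which is normalized by $S$. By \cite[Proposition 2.2]{B2}, there are $\beta_1,\dots,\beta_m\in\Psi$ with
\[
\mathbf H=\mathbf U_{\beta_m}\cdots\mathbf U_{\beta_1}.
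\]

\begin{lem}\label{lem:uniform}
Let $\beta\in\Psi$ and $q\in G(\Q)$. Then $D(a_tuq)\to\infty$ as $t\to\infty$ in $\fa$, uniformly in $u\in\mathbf U_\beta(\R)$.
\end{lem}

\begin{proof}
The half-space $\{\lambda\in\fs^*:\lambda(\beta^\vee)\ge0\}$ is a union of Weyl chambers of $\Phi_\Q$. So it is spanned by the finite set $\mathcal V$ of conjugates of $\chi_1,\dots,\chi_r$ under the $\Q$-Weyl group that lie in it. For $t\in\fa\setminus\{0\}$ we have $\pr(t)\notin\R_{\ge0}\beta^\vee$, so some $\nu\in\mathcal V$ is negative at $t$. By compactness there is $\delta>0$ with $\min_{\nu\in\mathcal V}\nu(t)\le-\delta\norm t$ on $\fa$.

Each $\nu\in\mathcal V$ is the $S$-weight of a vector $nv_j$, where $n\in G(\Q)$ normalizes $S$. By (W3), $a_t$ multiplies this vector by $e^{\nu(t)}$. The group $\mathbf U_\beta$ fixes it, because $\nu(\beta^\vee)\ge0$. Hence
\[
a_tuq\,(q^{-1}nv_j)=e^{\nu(t)}nv_j .
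\]
As $q^{-1}nv_j$ is a multiple of some $v_Q$, the lemma follows.
\end{proof}

For a $\Q$-representation $V$, let $V^-$ be the sum of the eigenspaces of $t_0$ with negative eigenvalue. For a non-zero $v\in V(\Q)$, let $Y_v$ be the Zariski closed subset of $G(\mathbb C)$ defined by the condition $yv\in V^-\otimes\mathbb C$.

\begin{lem}\label{lem:proper}
The set $Y_v$ does not contain $\mathbf H$.
\end{lem}

\begin{proof}
Otherwise the span $V'$ of $S\mathbf Hv$ is a non-zero rational subspace of $V^-$, invariant under $S$ and $\mathbf H$. Let $v'$ be a rational generator of its top exterior power. Then $a_{xt_0}v'\to0$ as $x\to+\infty$.

The vector $v'$ has some $S$-weight $\lambda$, and it is fixed by $\mathbf U_\beta$ for each $\beta\in\Psi$. A positive multiple of $\beta^\vee$ is the semisimple element of an $\mathfrak{sl}_2$-triple whose raising element lies in $\operatorname{Lie}\mathbf U_\beta$ \cite[Theorem 7.2]{BT}. So $\lambda(\beta^\vee)\ge0$ for all $\beta\in\Psi$, and hence $\lambda(\pr t_0)\ge0$. By (W3),
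\[
a_{xt_0}v'\in e^{x\lambda(\pr t_0)}Mv' .
\]
The set $Mv'$ is bounded away from zero, since $M/(M\cap\Gamma)$ is compact and $\Gamma v'$ lies in a lattice. This is a contradiction.
\end{proof}

There are countably many pairs $(V,v)$ up to isomorphism, so we can list the sets $Y_v$ as $Y_1,Y_2,\dots$. Extend the sequence $\beta_1,\dots,\beta_m$ periodically. We construct points $q_k\in\mathbf H(\Q)$, numbers $R_k\nearrow\infty$, and nested compact neighborhoods $\mathcal N_k$ of $q_k$ in $G$, with the following properties.
\begin{enumerate}
\item[(a)] $D(a_tuq_k)>k$ for all $u\in\mathbf U_{\beta_{k+1}}(\R)$ and all $t\in\fa$ with $\norm t\ge R_k$.
\item[(b)] $D(a_ty)>k$ for all $y\in\mathcal N_{k+1}$ and all $t\in\fa$ with $R_k\le\norm t\le R_{k+1}$.
\item[(c)] If $k=(n-1)m+l$ with $0\le l\le m$, then $\mathbf U_{\beta_m}\cdots\mathbf U_{\beta_{l+1}}q_k\not\subset Y_n$.
\item[(d)] $\mathcal N_{nm}\cap Y_n=\emptyset$.
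\end{enumerate}
For $l=0$, condition (c) is automatic by Lemma \ref{lem:proper}. For $l=m$ it says that $q_{nm}\notin Y_n$.

Start with $q_0=e$, any $\mathcal N_0$, and $R_0$ given by Lemma \ref{lem:uniform}. Suppose that stage $k=(n-1)m+l$ is complete, where $0\le l<m$. By (c), the elements $u\in\mathbf U_{\beta_{k+1}}$ for which $q_{k+1}=uq_k$ satisfies (c) form a non-empty Zariski open set. Such a set contains rational points arbitrarily close to $e$. Choose one for which $q_{k+1}$ lies in the interior of $\mathcal N_k$.

Lemma \ref{lem:uniform} then gives $R_{k+1}\ge R_k+1$ satisfying (a). By (a) at stage $k$, the inequality in (b) holds for $y=q_{k+1}$. By continuity it holds on a small neighborhood $\mathcal N_{k+1}\subset\mathcal N_k$. If $l+1=m$, we shrink this neighborhood to obtain (d).

Let $g\in\bigcap_k\mathcal N_k$. By (b) and Corollary \ref{cor:depth}, the trajectory $Ag\Gamma$ diverges. By (d), we have $gv\notin V^-$ for every $V$ and $v$. So no subsequence of $(a_{nt_0}gv)_{n\ge1}$ tends to zero, and the trajectory is not obvious. \qed

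\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Theorem \ref{thm:exist}. It remains to prove (3)$\Rightarrow$(1).

\subsection{Equal Ranks}

In this case the implication is contained in Corollary \ref{cor:list}.

\begin{proof}[Proof of Corollary \ref{cor:list}]
Let $\mathcal V$ be the set of extreme weights $\nu$ with $\fa_\nu\subset\fa$. If $Ag\Gamma$ diverges, then $g^{-1}P_\nu g$ is defined over $\Q$ for all $\nu\in\mathcal V$, by Theorem \ref{thm:rigid}.

Conversely, assume that these groups are defined over $\Q$. An extreme weight belongs to $\mathcal V$ exactly when it is non-negative on every coroot outside $\fa$, that is, when it lies in the dual cone of $\fa^\dagger$. This dual cone is an intersection of root half-spaces. Hence it is a union of faces of Weyl chambers, and it is spanned by $\mathcal V$.

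Let $t\in\fa\setminus\{0\}$. Then $t\notin\fa^\dagger$, so $\nu(t)<0$ for some $\nu\in\mathcal V$. The vertex $Q=g^{-1}P_\nu g$ satisfies $F_Q(xt)=F_Q(0)+x\nu(t)$. By Lemma \ref{lem:deg}, the trajectory is degenerate, and in particular divergent.
\end{proof}

\subsection{Rational Rank at Most Two}

We use one topological fact. A closed convex set $X$ is unicoherent \cite[\S57]{K}: if it is the union of two closed connected sets, then their intersection is connected. If $Z\subset X$ is closed and connected and $Y$ is a component of $X\setminus Z$, then $X\setminus Y$ is closed and connected. Therefore
\begin{equation}\label{eq:unico}
\text{the boundary $\partial Y=\overline Y\cap(X\setminus Y)$ is connected.}
\end{equation}

\begin{prop}\label{prop:two}
Assume $r\le2$, and let $Ag\Gamma$ be divergent but not degenerate. Then $r=2$, and for some $u\in W$ the product $(u\chi_1)(u\chi_2)$ is positive on $\fa\setminus\{0\}$.
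\end{prop}

\begin{proof}
By Lemma \ref{lem:deg} there is $t_0\in\fa\setminus\{0\}$ such that, for every vertex $Q$, the function $F_Q(xt_0)$ is bounded below for $x\ge0$. Put $X=\fa$ if $\fa$ is not a line, and $X=\R_{\ge0}t_0$ if it is. It suffices to find $u$ such that $u\chi_1$ and $u\chi_2$ are negative on $X\setminus\{0\}$.

All topological notions below are relative to $X$. The complement in $X$ of a ball centered at $0$ is connected. We write $O_Q$ for the set of $t\in X$ such that $a_tg$ satisfies \eqref{eq:OQ}. By divergence, we can fix $R>0$ such that
\begin{equation}\label{eq:R}
D(t)>D_0\quad\text{and}\quad\epsilon D(t)>D(0)+C_0\qquad\text{for $t\in X$ with $\norm t\ge R$.}
\end{equation}
By Corollary \ref{cor:depth}, the sets $O_Q$ cover this part of $X$.

Call $Q$ \emph{exceptional} if $O_Q$ is unbounded or meets the ball $\{\norm t\le R\}$. We claim that there are finitely many exceptional vertices. Only finitely many $O_Q$ meet the ball, because $F_Q<0$ on $O_Q$ and the lattices are discrete. Next, let $Q\neq Q'$ have the same type, and suppose that the same $T$-weights occur in $gv_Q$ and in $gv_{Q'}$. Then $F_{Q'}-F_Q$ is bounded on $\ft$. By \eqref{eq:OQ}, $D$ is bounded on $O_Q$, and so $O_Q$ is bounded. There are finitely many sets of weights, so the claim follows.

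For each $Q$, the inequality $F_Q(xt_0)<-\epsilon D(xt_0)$ fails when $x$ is large. So there is a point $p\in\R_{\ge0}t_0$, with $\norm p\ge R$, such that the ray $\mathfrak l=p+\R_{\ge0}t_0$ meets no exceptional $O_Q$. If $r=1$, the sets $O_Q$ are disjoint, so $\mathfrak l$ lies in one of them. That set is then unbounded, which is impossible. Hence $r=2$.

We construct non-exceptional vertices $Q_1,Q_2,\dots$ of alternating types, and components $Z_n$ of $O_{Q_n}$. We write $Y_n$ for the unbounded component of $X\setminus\overline{Z_n}$; its complement is bounded. The construction will ensure that
\[
p\notin Y_1\supset Y_2\supset\cdots,\qquad\partial Y_n\subset Z_{n+1}.
\]
Choose $Q_1$ with $p\in O_{Q_1}$, and let $Z_1$ be the component containing $p$.

Suppose that $Z_n$ is defined. The set $\partial Y_n$ lies in $\overline{Z_n}\setminus Z_n$. Hence it lies in $\{\norm t\ge R\}$, and it meets no $O_Q$ with $Q$ of the type of $Q_n$. So it is covered by the disjoint open sets $O_Q$ of the other type. By \eqref{eq:unico}, it lies in a component $Z_{n+1}$ of a single $O_{Q_{n+1}}$.

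The ray $\mathfrak l$ starts outside $Y_n$ and eventually enters it, so it meets $\partial Y_n$. Thus $Q_{n+1}$ is not exceptional. The connected set $Y_{n+1}$ meets $Y_n$ and avoids $\partial Y_n$, so $Y_{n+1}\subset Y_n$. This completes the construction.

Suppose that $0\in Y_n$ for all $n$. Let $p_n\in\partial Y_n$ be the first point of the segment from $0$ to $p$ that is not in $Y_n$. These points move monotonically along the segment, so they converge to a point of norm at least $R$. That point lies in some $O_Q$, and then so does $p_n$ for all large $n$. This is impossible, since $p_n\notin O_Q$ whenever $Q_n$ has the type of $Q$.

Therefore $0\notin Y_n$ for some $n$, and every ray of $X$ from the origin meets $\partial Y_n$. The sets $Z_n$ and $Z_{n+1}$ intersect. By Corollary \ref{cor:depth}, $Q_n$ and $Q_{n+1}$ are the two vertices of a chamber $c$. Choose $u\in W$ with $d^{u\chi_j}_{c_j}(0)\le C_0$ for $j=1,2$. For $t\in\partial Y_n\subset\overline{Z_n}\cap Z_{n+1}$ we get
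\[
-\epsilon D(t)\ge F_{c_j}(t)\ge F^{u\chi_j}_{c_j}(0)+u\chi_j(t)\ge-D(0)-C_0+u\chi_j(t).
\]
By \eqref{eq:R}, $u\chi_j(t)<0$. So $u\chi_1$ and $u\chi_2$ are negative on every ray of $X$.
\end{proof}

Now let $r=2$, let $\fa\ne\{0\}$, and suppose that $(u\chi_1)(u\chi_2)$ is positive on $\fa\setminus\{0\}$. Then $u^{-1}\fa\cap\ker\pr=\{0\}$, and $\chi_1\chi_2$ is positive at every non-zero point of $\fb=\pr(u^{-1}\fa)$. This product vanishes at $\pm\alpha_1^\vee$ and $\pm\alpha_2^\vee$. These four coroots therefore lie outside $\fb$, so $\fb^\dagger=\fs$ and $\fa$ is flexible.

Together with Proposition \ref{prop:two}, this proves (3)$\Rightarrow$(1) for $r\le2$, and completes the proof of Theorem \ref{thm:class}. It also proves one direction of Remark \ref{rem:two}. The other direction follows from Theorem \ref{thm:exist} and Proposition \ref{prop:two}. \qed

\end{document}
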